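# Heat kernels, Hardy spaces and gradient estimates on NTA domains: short proofs by zero extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the three main theorems of S. Yang and D. Yang (arXiv:2201.03730) on Dirichlet operators with bounded measurable coefficients in NTA domains. These are the Hölder continuity of the heat kernel, the identification of the associated Hardy space, and global gradient estimates. We use no Green function, resolvent kernel, gradient bound for the heat kernel, or operator-adapted molecular theory. Of the NTA hypothesis we need only the measure density of the domain and of its complement.

## 1. Introduction

### Setting

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be bounded and open, and put $d(x)=\operatorname{dist}(x,\Omega^c)$. Assume that, for some $\kappa>0$,

$$|B(x,r)\setminus\Omega|\ge\kappa r^n\qquad(x\notin\Omega,\ r>0),\tag{E}$$

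$$|B(x,r)\cap\Omega|\ge\kappa r^n\qquad(x\in\Omega,\ 0<r\le\operatorname{diam}\Omega).\tag{I}$$

Every bounded NTA domain satisfies (E) and (I), by its two corkscrew conditions.

Let $A$ be a real measurable matrix, not necessarily symmetric, with $A\xi\cdot\xi\ge\mu|\xi|^2$ and $|A|\le\mu^{-1}$. Let $L=-\operatorname{div}A\nabla$ be the operator on $L^2(\Omega)$ with form domain $W^{1,2}_0(\Omega)$, and let $K_t$ be the kernel of $e^{-tL}$. We extend $A$ by the identity, and **we extend functions on $\Omega$ by zero**. It suffices to treat real functions. A subscript $B$, as in $(g)_B$, denotes an average.

Put $T_t=t^2Le^{-t^2L}$ and
$$Sf(x)^2=\int_0^\infty\big(|T_tf|^2\big)_{\Omega\cap B(x,t)}\,\frac{dt}t .$$
For $0<p\le1$ we use the following spaces.

- $H^p_L$ is the completion of $\{f\in L^2(\Omega):Sf\in L^p(\Omega)\}$ under $\|Sf\|_p$.
- $H^p_r$ consists of the restrictions to $\Omega$ of elements of $H^p(\mathbb R^n)$, with the quotient quasi-norm.
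- $H^p_z$ is defined likewise, using only elements supported in $\overline\Omega$.
- $H^p(\Omega)$ consists of the $f\in\mathcal D'(\Omega)$ with $\sup_{t<d(x)/2}|\phi_t*f(x)|\in L^p(\Omega)$. Here $0\le\phi\in C_c^\infty(B(0,1))$ has integral 1.

Say that **$(\gamma,R)$-smallness** holds if both of the following are true.

- Each entry of $A$ has mean oscillation at most $\gamma$ on every ball in $\Omega$ of radius less than $R$.
- For $z\in\partial\Omega$ and $r\le R$, the set $U=\Omega\cap B(z,r)$ lies in a convex open set $V$ such that every point of $\partial U$ is within $\gamma r$ of $\partial V$.

This is implied by the $(\gamma,R)$-BMO condition and the $(\gamma,\sigma,R)$ quasi-convexity assumed in [YY].

### Results

Consider the estimate
$$|K_t(x,y)-K_t(x,y')|\le Ct^{-n/2}\Big(\frac{|y-y'|}{\sqrt t}\Big)^{\delta}e^{-c|x-y|^2/t}\tag{H$_\delta$}$$
for all $t>0$ and $x,y,y'\in\Omega$ with $|y-y'|\le\sqrt t/2$.

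**Theorem A.**

(i) There is $\delta_0=\delta_0(n,\mu,\kappa)\in(0,1)$ such that (H$_\delta$) holds for all $\delta\in(0,\delta_0)$.

(ii) For each $\delta_0\in(0,1)$ there is $\gamma_0=\gamma_0(n,\mu,\kappa,\delta_0)>0$ such that the same conclusion holds under $(\gamma,R)$-smallness, for any $\gamma<\gamma_0$ and $R>0$.

**Theorem B.** If $\frac n{n+1}<p\le1$, then $H^p(\Omega)=H^p_r$. If (H$_\delta$) holds for all $\delta<\delta_0$, where $\delta_0\in(0,1]$, and $\frac n{n+\delta_0}<p\le1$, then also $H^p_L=H^p_r$. The quasi-norms are equivalent.

**Theorem C.** Let $f\in L^2(\Omega)$, let $u=L^{-1}f$ be the unique weak solution in $W^{1,2}_0(\Omega)$, and let $\frac1p=\frac1q+\frac1n$.

(a) There is $p_0=p_0(n,\mu,\kappa)>2$ such that $\|\nabla u\|_q\lesssim\|f\|_p$ for $\frac n{n-1}<q<p_0$.

(b) For $\frac n{n+1}<q\le\frac n{n-1}$ we have $\|\nabla u\|_{H^q(\mathbb R^n)}\lesssim\|Sf\|_p$, where $H^q=L^q$ if $q>1$. In particular, $\|\nabla u\|_{H^q_z}\lesssim\|f\|_{H^p_L}$ if $q\le1$.

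These give Theorems 1.1, 1.2 and 1.3 of [YY], with one necessary correction. The statement of A(ii) in [YY] also allows $\delta_0=1$ and does not list the dependence of $\gamma_0$ on ellipticity. The proof there treats only $\delta_0<1$. The remark in Section 2 shows that the endpoint is false and that the dependence is needed.

### Earlier work

Theorem A(i) was proved for Lipschitz domains by Auscher–Tchamitchian [AT]. For rough sets and mixed boundary conditions, ter Elst–Rehberg [ER] and Böhnlein–Ciani–Egert [BCE] derive such bounds from decay estimates for the Dirichlet energy. Elliptic results related to A(ii) are due to Byun–Wang [BW], Jia–Li–Wang [JLW] and, recently, Guan–Wang–Zhou [GWZ].

The first identity in Theorem B goes back to Miyachi [Mi] and Chang–Krantz–Stein [CKS]. Versions of the second are due to Auscher–Russ [AR] ($p=1$, Lipschitz domains), Bui–Duong–Ly [BDL] (self-adjoint operators) and Bechtel–Böhnlein [BB] ($p=1$, more general sets, through a duality theory).

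I know of no proof other than [YY] of A(ii), of the full Theorem B, or of C(b).

### What is new

The contribution is the proof, which also dispenses with Harnack chains and connectedness.

| Result | Proof in [YY] | Proof here |
|---|---|---|
| A(i) | Green function, resolvent powers and a contour integral; a separate proof for $n=2$ | One elliptic oscillation inequality, applied at a fixed time |
| A(ii) | Global $W^{1,p}$ theory on quasi-convex domains | The same inequality, improved by compactness |
| B | Annular decompositions, reflections, a chain of balls and an imported mass estimate | Caccioppoli's inequality and one exterior correction |
| C(a) | Shen's real-variable theorem, duality and interpolation with C(b) | Two classical test-function arguments |
| C(b) | Molecular theory of $H^p_L$ and $L^q$ gradient bounds for heat kernels | Caccioppoli's inequality and a count of cubes |

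The largest saving is in C(b), which turns out to need no kernel estimate at all.

Several ingredients are classical ideas, proved here in the form needed. Lemma 1 follows the boundary argument in [GT, §8.10]. Lemma 2 uses the compactness method of Caffarelli and of [BW]. The count in Section 3 is a form of the Hardy–Littlewood–Jawerth embedding [J]. The proof of C(a) follows Boccardo–Gallouët [BG] and the Gehring-lemma proof of Meyers' estimate [G]. The stopping time in Section 4 is that of [CF, CMS].

### Results quoted

Besides textbook inequalities, we quote five results. None assumes any regularity of $\partial\Omega$.

**(F1) Semigroup facts** [O, Chapters 1 and 6], [Mc]. The semigroup is analytic and $\|e^{-tL}\|_{2\to2}\le e^{-ct}$. The kernel $K_t$ and the kernel $\dot K_t$ of $tLe^{-tL}$ are bounded in absolute value by $Ct^{-n/2}e^{-c|x-y|^2/t}$.

Let $\mathcal H=L^2(\Omega\times(0,\infty),dy\,dt/t)$. The map $f\mapsto(T_tf)_{t>0}$ is bounded from $L^2(\Omega)$ to $\mathcal H$. The map $\pi G=8\int_0^\infty T_tG(\cdot,t)\,dt/t$ is a bounded left inverse.

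**(F2) Weak Harnack inequality** [GT, Theorem 8.18]. If $0\le w\in W^{1,2}(B_{4\rho})$ and $-\operatorname{div}A\nabla w\ge-M$ there, with $M\ge0$ constant, then $(w)_{B_{2\rho}}\le C(n,\mu)(\inf_{B_\rho}w+\rho^2M)$.

**(F3) Classical Hardy spaces** [S, Chapter III], [TW]. Let $\frac n{n+1}<p\le1$ and $g\in H^p(\mathbb R^n)$. Then $\|\sup_t|\phi_t*g|\|_p\lesssim\|g\|_{H^p}$. Also $g=\sum\lambda_ja_j$ with $\sum|\lambda_j|^p\lesssim\|g\|_{H^p}^p$. Each atom $a_j$ is supported in a ball $B(z,r)$, is bounded by $r^{-n/p}$, and has integral zero.

Conversely, $\|m\|_{H^p}\lesssim r^{n/p-n/2}$ whenever $\int m=0$ and
$$\|m\|_2\lesssim1,\qquad |m(x)|\lesssim r^{n/2+1}|x-z|^{-n-1}\quad\text{for }|x-z|\ge2r.\tag{1}$$

**(F4) Miyachi's decomposition** [Mi, Theorem 1]. For the same $p$, every $f\in H^p(\Omega)$ equals $\sum\lambda_ja_j$ in $\mathcal D'(\Omega)$, with $\sum|\lambda_j|^p\lesssim\|f\|^p_{H^p(\Omega)}$. Each $a_j$ is supported in some $\Omega\cap B(z,r)$ with $z\in\Omega$, is bounded by $r^{-n/p}$, and satisfies $\int a_j=0$ or $d(z)\lesssim r$. We use this only for the operator-free inclusion $H^p(\Omega)\subset H^p_r$.

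**(F5) Gehring's lemma** [G, Chapter V]. Let $1\le\sigma<2$, $0\le g\in L^2_{\rm loc}$ and $0\le h\in L^\infty_{\rm loc}$. Suppose that $(g^2)_B\le C_0[(g^\sigma)_{4B}^{2/\sigma}+(h^2)_{4B}]$ for all balls. Then there is $p_0(n,\sigma,C_0)>2$ such that $(g^q)_B\lesssim(g^2)_{4B}^{q/2}+(h^q)_{4B}$ for $2<q<p_0$.

Finally, testing with $\eta^2u$ gives **Caccioppoli's inequality**. If $u\in D(L)$ and $\eta:\mathbb R^n\to[0,1]$ is Lipschitz with $|\nabla\eta|\lesssim1/r$, then
$$\|\nabla(\eta u)\|_2\lesssim r^{-1}\|u\|_{L^2(\operatorname{supp}\eta)}+r\|Lu\|_{L^2(\operatorname{supp}\eta)}.\tag{2}$$
The support of $\eta$ may cross the boundary.

## 2. The heat kernel

In this section $u\in D(L)$ is bounded and $M=\|Lu\|_\infty<\infty$. The balls $B_r$ have a common centre, anywhere in $\mathbb R^n$. We use (E) but not (I).

**Lemma 1.** There are $\beta\in(0,1)$ and $C$, depending only on $n,\mu,\kappa$, such that
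$$\operatorname{osc}_{B_{r/16}}u\le16^{-\beta}\operatorname{osc}_{B_r}u+Cr^2M\qquad(r>0).$$

*Proof.* If $B_{r/4}\subset\Omega$, put $\rho=r/16$. Apply (F2) to $\sup_{B_{4\rho}}u-u$ and to $u-\inf_{B_{4\rho}}u$, and add:
$$\operatorname{osc}_{B_{4\rho}}u\le C\big(\operatorname{osc}_{B_{4\rho}}u-\operatorname{osc}_{B_\rho}u+\rho^2M\big).\tag{3}$$

Otherwise put $\rho=r/4$. By (E), $u$ vanishes on a fixed fraction of $B_{2\rho}$. Test the equation for $\pm u$ with $\varphi\min(u^\pm/\varepsilon,1)$, where $0\le\varphi\in C_c^\infty(\mathbb R^n)$. Dropping a nonnegative term and letting $\varepsilon\to0$ gives $-\operatorname{div}A\nabla u^\pm\le M$ in all of $\mathbb R^n$.

So (F2) applies to $\sup_{B_{4\rho}}u^\pm-u^\pm$, whose average on $B_{2\rho}$ is at least $c\sup_{B_{4\rho}}u^\pm$. Adding the two inequalities gives (3) again. In both cases, rearranging (3) proves the lemma. ∎

Suppose that $\theta,\delta\in(0,1)$ and $\operatorname{osc}_{B_{\theta r}}u\le\theta^\delta\operatorname{osc}_{B_r}u+Cr^2M$ for all $r\le r_0$. Iterating and summing a geometric series gives
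$$\operatorname{osc}_{B_\rho}u\lesssim(\rho/r)^\delta\big(\operatorname{osc}_{B_r}u+r^2M\big)\qquad(\rho\le r\le r_0).\tag{4}$$
By Lemma 1, this holds with $\delta=\beta$ at all scales. In particular $u$ is continuous on $\mathbb R^n$, and by (E) it vanishes at every point of $\Omega^c$.

**Lemma 2.** Let $0<\delta<1$. There are $\theta,\gamma_0\in(0,1)$, depending only on $n,\mu,\kappa,\delta$, such that $(\gamma,R)$-smallness with $\gamma<\gamma_0$ implies
$$\operatorname{osc}_{B_{\theta r}}u\le\theta^\delta\big(\operatorname{osc}_{B_r}u+\gamma_0^{-1}r^2M\big)\qquad(r\le R/4).$$

*Proof.* **Step 1: the model case.** Let $W\subset B_1$ be convex and open. Let $v\in C(B_1)$ satisfy $|v|\le1$, vanish off $W$, and solve $\operatorname{div}A_\infty\nabla v=0$ in $W$, where $A_\infty$ is constant with ellipticity $\mu$. We claim that $v$ is $C_1(n,\mu)$-Lipschitz on $B_{1/8}$.

By convexity, each $z\in B_{1/2}\setminus W$ lies on the boundary of a ball $B(z',1/8)$ disjoint from $W$. For large $N(n,\mu)$, the function $2-2(8|y-z'|)^{-N}$ is a supersolution in $W$. By the maximum principle it dominates $|v|$ in $W\cap B(z',1/4)$. Hence $|v(y)|\lesssim|y-z|$ on $B_1$, and so $|v|\lesssim\operatorname{dist}(\cdot,W^c)$ on $B_{1/4}$. The interior gradient estimate now proves the claim.

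Fix $\theta\le1/8$ with $2C_1\theta<\theta^\delta$.

**Step 2: geometry.** Let $\gamma<1/4$ and $r\le R/4$. We find a convex open set $W\subset B_r\cap\Omega$, possibly empty, with $d\le4\gamma r$ on $B_r\setminus W$.

If $B_r$ misses $\partial\Omega$, take $W=B_r\cap\Omega$. Otherwise pick $z\in B_r\cap\partial\Omega$, and let $V$ be the convex set associated with $U=\Omega\cap B(z,4r)$. The convex set $V'=\{y\in V:\operatorname{dist}(y,\partial V)>4\gamma r\}$ misses $\partial U$. So $V'\cap U$ is either $V'$ or empty, and $W=B_r\cap V'\cap U$ is convex. A point of $(B_r\cap\Omega)\setminus W$ is within $4\gamma r$ of a point of $\partial V$. The latter lies in $B(z,4r)\setminus U\subset\Omega^c$.

**Step 3: compactness.** Suppose the lemma fails for $\gamma_0=1/j$, for every $j\ge5$. After rescaling we obtain $\Omega_j,A_j,u_j$, with convex sets $W_j\subset B_1$ from Step 2, such that
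$$\operatorname{osc}_{B_1}u_j+j\|L_ju_j\|_\infty=1,\qquad\operatorname{osc}_{B_\theta}u_j>\theta^\delta .$$
Centre $B_1$ at $0$. By (4) with exponent $\beta$ and Arzelà–Ascoli, a subsequence of $v_j=u_j-u_j(0)$ converges locally uniformly in $B_1$ to some $v$. We may also assume that $\min(d_j,1)\to d_\infty$ uniformly on $B_1$ and that $A_j\to A_\infty$ weak-$*$. Put $W=\{y\in B_1:d_\infty(y)>0\}$.

By Step 2, each compact subset of $W$ lies in $W_j$ for large $j$. Given two points of $W$, the convex hull of two small balls around them therefore lies in $\Omega_j$ for large $j$. Thus $W$ is convex. Each point of $B_1\setminus W$ is a limit of points of $\Omega_j^c$, so $v$ is constant on $B_1\setminus W$.

On each ball compactly contained in $W$, the mean oscillation of $A_j$ tends to zero. Hence $A_\infty$ is constant on $W$, and $A_j\to A_\infty$ in $L^2_{\rm loc}(W)$. The interior Caccioppoli inequality bounds $\nabla v_j$ in $L^2_{\rm loc}(W)$, so $\operatorname{div}A_\infty\nabla v=0$ in $W$.

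Step 1, applied to $v$ minus a constant, gives $\theta^\delta\le\operatorname{osc}_{B_\theta}v\le2C_1\theta$. This contradicts the choice of $\theta$. ∎

**Proof of Theorem A.** For (i) take $\delta_0=\beta$. For (ii) apply Lemma 2 with $\delta=\delta_0$. In both cases (4) bounds the Hölder seminorm on $\mathbb R^n$:
$$[u]_{\delta_0}\lesssim r^{-\delta_0}\big(\|u\|_\infty+r^2\|Lu\|_\infty\big)\qquad(r\le r_0).\tag{5}$$
Lemma 1 with $B_{r/16}\supset\overline\Omega$ gives $\|u\|_\infty\lesssim\|Lu\|_\infty$. So the case $r=r_0$ implies (5) for all larger $r$.

Apply (5) to the operator $L^*$, with $r=\sqrt t$ and
$$u=K_t(x,\cdot)=e^{-tL^*/2}K_{t/2}(x,\cdot)\in D(L^*).$$
Since $tL^*u=\dot K_t(x,\cdot)$, (F1) gives $[K_t(x,\cdot)]_{\delta_0}\lesssim t^{-(n+\delta_0)/2}$. The same argument works in the other variable. Thus $K_t$ has a continuous version on $\mathbb R^n\times\mathbb R^n$ that vanishes off $\Omega\times\Omega$. A weighted geometric mean of this Hölder bound and the Gaussian bound gives (H$_\delta$) for every $\delta<\delta_0$. ∎

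**Remark (the endpoint is false).** In the unit disc, let $A$ have radial eigenvalue $1$ and angular eigenvalue $\nu^2$, with $0<\nu<1$. If $\lambda>0$ is a zero of the Bessel function $J_\nu$, then $u=J_\nu(\lambda r)\cos\vartheta$ is a Dirichlet eigenfunction. It is not $\delta$-Hölder at $0$ for $\delta>\nu$. Since $u=e^{\lambda^2}e^{-L}u$ and $K_1$ is symmetric, (H$_\delta$) fails for $\delta>\nu$.

As $\|A-I\|_\infty\to0$ when $\nu\to1$, no $\gamma_0$ works for $\delta_0=1$. Multiplying $A$ by a small constant shows that $\gamma_0$ must depend on $\mu$.

## 3. Gradient estimates

The following notation is used in this section and the next. Rescale so that $\operatorname{diam}\Omega=1$. For $f\in L^2(\Omega)$ put $F(\cdot,t)=T_tf$. By (I),
$$Sf(x)^2\approx\iint_{|x-y|<t}\frac{|F(y,t)|^2}{\min(t,1)^n}\,\frac{dy\,dt}t.\tag{6}$$
Fubini's theorem and (F1) give $\|Sf\|_2\lesssim\|f\|_2$. For $j\in\mathbb Z$ let $O_j=\{x\in\Omega:Sf(x)>2^j\}$, so that $\sum_j2^{jp}|O_j|\approx\|Sf\|_p^p$.

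Fix a dyadic grid whose cubes of generation $k$ have diameter $2^{-k}/3$. For $k\ge0$ let $\mathcal D_k$ consist of those that meet $\Omega$. Put $Q^*=\Omega\cap\operatorname{int}(3Q)$. Then $|Q^*|\approx|Q|\approx2^{-kn}$ by (I), and for fixed $k$ the sets $Q^*$ have bounded overlap.

**Proof of Theorem C(b).** We cut $u$ into compactly supported pieces. Their gradients automatically have integral zero.

*Splitting by scale.* We have $u=2\int_0^\infty tF(\cdot,t)\,dt$, with absolute convergence in $L^2$. Choose a smooth partition of unity $(\chi_k)_{k\ge0}$ on $(0,\infty)$ with $|t\chi_k'|\lesssim1$. Let $\chi_0$ be supported in $[1,\infty)$, and $\chi_k$ in $[2^{-k},2^{2-k}]$ for $k\ge1$. Then $u=\sum_ku_k$ in $L^2$, where
$$u_k=2\int_0^\infty t^2\chi_kF\,\frac{dt}t,\qquad Lu_k=\int_0^\infty(2\chi_k+t\chi_k')F\,\frac{dt}t .$$
The second formula follows by integration by parts from $2tLF=-t^2\partial_t(t^{-2}F)$.

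Put $m_Q=\inf_{Q^*}Sf$. For $Q\in\mathcal D_k$ with $k\ge1$, Cauchy–Schwarz and (6) give
$$4^k\|u_k\|_{L^2(Q^*)}+\|Lu_k\|_{L^2(Q^*)}\lesssim\Big(\int_{2^{-k}}^{2^{2-k}}\!\!\int_{Q^*}|F|^2\frac{dy\,dt}t\Big)^{1/2}\lesssim|Q|^{1/2}m_Q .$$
For $k=0$ the same holds with $\Omega$ in place of $Q^*$ in the middle term, because $\|F(\cdot,t)\|_2\lesssim t^2e^{-ct^2}\|F(\cdot,s)\|_2$ for $1\le s\le2\le t$.

*Splitting in space.* Take Lipschitz functions $0\le\eta_Q\le1$ supported in $2Q$, with $|\nabla\eta_Q|\lesssim2^k$ and $\sum_{Q\in\mathcal D_k}\eta_Q=1$ on $\Omega$. By (2),
$$\|\nabla(\eta_Qu_k)\|_2\lesssim2^{-k}|Q|^{1/2}m_Q .$$
The function $\nabla(\eta_Qu_k)$ is supported in $2Q$ and has integral zero. Also $2^{-k}|Q|^{1/q}\approx2^{-kn/p}$. Therefore
$$\|\nabla u_k\|_{H^q}\lesssim2^{-kn/p}\Big(\sum_{Q\in\mathcal D_k}m_Q^q\Big)^{1/q}.$$
For $q\le1$ this follows from (F3). For $1<q\le2$ it follows from Hölder's inequality and bounded overlap.

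*Counting.* Let $N_{k,j}$ be the number of $Q\in\mathcal D_k$ with $m_Q>2^j$. These cubes satisfy $Q^*\subset O_j$, so $N_{k,j}\le C2^{kn}|O_j|$. In particular, $N_{k,j}=0$ unless $2^{-kn}\le C|O_j|$. Since $p<q$,
$$\sum_k2^{-kn}N_{k,j}^{p/q}\lesssim|O_j|^{p/q}\sum_{k:\,2^{-kn}\le C|O_j|}2^{-kn(1-p/q)}\lesssim|O_j| .$$
Since $p\le\min(1,q)$, the quantity $\|\cdot\|_{H^q}^p$ is subadditive. Hence $\sum_k\nabla u_k$ converges in $H^q$, with
$$\|\nabla u\|_{H^q}^p\lesssim\sum_k2^{-kn}\Big(\sum_j2^{jq}N_{k,j}\Big)^{p/q}\le\sum_j2^{jp}\sum_k2^{-kn}N_{k,j}^{p/q}\lesssim\|Sf\|_p^p.\qquad∎$$

**Proof of Theorem C(a).** Note that $1<p<n$. By truncation and Fatou's lemma we may assume that $f$ is bounded.

*The case $q\le2$.* Here $n\ge3$. Put $\frac1s=\frac1q-\frac1n$ and $\tau=s/p'$. Then $\frac2q=1+\frac{1-\tau}s$, so $0<\tau\le1$. Let $w=|u|+\varepsilon$ on $\Omega$. Hölder's inequality, followed by testing the equation with $(w^\tau-\varepsilon^\tau)\operatorname{sgn}u$, gives
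$$\|\nabla u\|_q^2\le\|w\|_s^{1-\tau}\int_\Omega|\nabla u|^2w^{\tau-1}\lesssim\|w\|_s\|f\|_p .$$
Let $\varepsilon\to0$ and use $\|u\|_s\lesssim\|\nabla u\|_q<\infty$.

*The case $q>2$.* Write $f=\operatorname{div}\Phi$, where $\Phi$ is the gradient of the Newtonian potential of $f$. Then $\Phi$ is bounded, and $\|\Phi\|_q\lesssim\|f\|_p$ by the Hardy–Littlewood–Sobolev inequality.

For a ball $B$ of radius $r$, put $c_B=(u)_{2B}$ if $2B\subset\Omega$, and $c_B=0$ otherwise. In the latter case $u$ vanishes on a fixed fraction of $4B$, by (E). Test with $\eta^2(u-c_B)$, where $\eta$ is a cutoff between $B$ and $2B$, and apply the Sobolev–Poincaré inequality. With $\sigma=2n/(n+2)$ this gives
$$(|\nabla u|^2)_B\lesssim r^{-2}(|u-c_B|^2)_{2B}+(|\Phi|^2)_{2B}\lesssim(|\nabla u|^\sigma)_{4B}^{2/\sigma}+(|\Phi|^2)_{4B}.$$
Apply (F5) on a ball containing $\Omega$. The energy estimate $\|\nabla u\|_2\lesssim\|\Phi\|_{L^2(\Omega)}\lesssim\|\Phi\|_q$ finishes the proof. ∎

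## 4. Hardy spaces

Throughout this section $\frac n{n+1}<p\le1$.

**Lemma 3 (one exterior correction).** Let $z\in\Omega$, $r>0$ and $\rho=r+d(z)$. Suppose that $\alpha\in L^2(\Omega)$ satisfies (1) and $|\int\alpha|\lesssim r^{n/2+1}/\rho$. Then $\|\alpha\|_{H^p_r}\lesssim r^{n/p-n/2}$.

*Proof.* By (E), the set $Z=B(z,2\rho)\setminus\Omega$ has measure at least $\kappa\rho^n$. The function $|Z|^{-1}(\int\alpha)1_Z$ is supported in $B(z,2\rho)$ and is bounded by $Cr^{n/2+1}\rho^{-n-1}$. It therefore satisfies (1). Subtracting it from $\alpha$ gives an extension of $\alpha$ that satisfies (1) and has integral zero. Apply (F3). ∎

**Lemma 4.** Let $z\in\Omega$ and $G\in\mathcal H$. Suppose that $G$ is supported in $B(z,r)\times(0,r]$, or that $r=2$. Then $\|\pi G\|_{H^p_r}\lesssim r^{n/p-n/2}\|G\|_{\mathcal H}$.

*Proof.* Let $\|G\|_{\mathcal H}=1$ and $\alpha=\pi G$, so that $\|\alpha\|_2\lesssim1$. If $r=2$, Lemma 3 applies at once, since $\operatorname{diam}\Omega=1$.

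Otherwise put $b=8\int_0^rt^2e^{-t^2L}G(\cdot,t)\,dt/t$. As $L$ is closed, $b\in D(L)$ and $Lb=\alpha$. The kernels of $T_t$ and $e^{-t^2L}$ are $O(t|x-y|^{-n-1})$. So for $|x-z|\ge2r$,
$$|\alpha(x)|+r^{-2}|b(x)|\lesssim|x-z|^{-n-1}\iint|G|\,dy\,dt\lesssim r^{n/2+1}|x-z|^{-n-1}.\tag{7}$$
Thus $\alpha$ satisfies (1), and it remains to bound $\int\alpha$.

Write $d=d(z)$. If $d\le8r$, the bound $\|\alpha\|_1\lesssim r^{n/2}$ suffices. If $d>8r$, apply (2) to $b$, with $\eta=0$ on $B(z,d/4)$ and $\eta=1$ off $B(z,d/2)$. By (7),
$$\|\nabla b\|_{L^2(|x-z|>d/2)}\lesssim r^{n/2+1}d^{-n/2}.$$
Take a cutoff $\psi\in C_c^\infty(B(z,d))$ that equals $1$ on $B(z,d/2)$ and has $|\nabla\psi|\lesssim1/d$. Then
$$\Big|\int\alpha\Big|=\Big|\int A\nabla b\cdot\nabla\psi+\int(1-\psi)\alpha\Big|\lesssim\frac{r^{n/2+1}}d .$$
Lemma 3 applies. ∎

**Proof of Theorem B.**

**Step 1: $H^p(\Omega)=H^p_r$.** The maximal function of a restriction is pointwise at most that of any extension. So (F3) gives $H^p_r\subset H^p(\Omega)$. Conversely, if $a$ is an atom from (F4), then Lemma 3 applies to $r^{n/p-n/2}a$. Hence $\|a\|_{H^p_r}\lesssim1$, and summing the extensions gives the reverse inclusion.

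**Step 2: $\|f\|_{H^p_r}\lesssim\|Sf\|_p$ for $f\in L^2(\Omega)$.** Put $I_0=[1,\infty)$ and $I_k=[2^{-k},2^{1-k})$ for $k\ge1$. The boxes $\widehat Q=(Q\cap\Omega)\times I_k$, for $Q\in\mathcal D_k$ and $k\ge0$, partition $\Omega\times(0,\infty)$. Let $e_Q=\|F1_{\widehat Q}\|^2_{\mathcal H}$. By (6),
$$\sum_Qe_Q|Q|^{-1}1_{Q^*}\lesssim(Sf)^2.\tag{8}$$

If $e_Q>0$, let $j(Q)$ be the largest $j$ with $|Q^*\cap O_j|>|Q^*|/2$. It exists because $0<Sf<\infty$ almost everywhere on $Q^*$. Let $U_j$ be the union of the cubes $3Q$ with $j(Q)=j$. The Hardy–Littlewood maximal function of $1_{O_j}$ is at least $c$ on $U_j$, so $|U_j|\lesssim|O_j|$. Since $|Q^*\setminus O_{j+1}|\gtrsim|Q|$ when $j(Q)=j$, (8) gives
$$\sum_{j(Q)=j}e_Q\lesssim\int_{(\Omega\cap U_j)\setminus O_{j+1}}(Sf)^2\lesssim4^j|O_j| .$$

Let $\mathcal P_j$ be the family of maximal cubes among those with $j(Q)=j$. For $P\in\mathcal P_j$, let $G_P$ be the sum of the functions $F1_{\widehat Q}$ over $Q\subset P$ with $j(Q)=j$. The cubes of $\mathcal P_j$ are disjoint, so
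$$\sum_{P\in\mathcal P_j}|P|\lesssim|O_j|,\qquad\sum_{P\in\mathcal P_j}\|G_P\|_{\mathcal H}^2\lesssim4^j|O_j| .$$

By (F1), $f=\pi F=\sum_j\sum_{P\in\mathcal P_j}\pi G_P$ in $L^2$. For $P\in\mathcal D_k$, Lemma 4 applies to $G_P$ with $r=2^{1-k}$ and any $z\in P\cap\Omega$. Summing the extensions and using Hölder's inequality,
$$\|f\|_{H^p_r}^p\lesssim\sum_j\sum_{P\in\mathcal P_j}|P|^{1-p/2}\|G_P\|_{\mathcal H}^p\lesssim\sum_j2^{jp}|O_j|\approx\|Sf\|_p^p .$$

**Step 3: $\|Sf\|_p\lesssim\|f\|_{H^p_r}$ for $f\in L^2(\Omega)$, when $p>\frac n{n+\delta_0}$.** Choose $\delta<\delta_0$ with $p(n+\delta)>n$. By Section 2, $K_t(x,\cdot)$ is continuous and vanishes off $\Omega$. So (H$_\delta$) extends to all $y,y'\in\mathbb R^n$ with $|y-y'|\le\sqrt t/2$: replace a point outside $\Omega$ by a boundary point on the segment $[y,y']$. The same estimate then holds for
$$\dot K_t(x,y)=2\int\dot K_{t/2}(x,w)K_{t/2}(w,y)\,dw .$$

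Let $a$ be an atom as in (F3), supported in any ball $B=B(z,r)\subset\mathbb R^n$. Write $T_ta$ for $T_t(a|_\Omega)$. Then
$$|T_ta(y)|\lesssim r^{-n/p}(r/t)^{n+\delta}e^{-c\operatorname{dist}(y,B)^2/t^2}.$$
For $t\ge2r$ this follows from $\int a=0$ and the Hölder estimate. For $t<2r$ it follows from the Gaussian bound.

If $|x-z|\ge2r$ and $|x-y|<t$, then $\operatorname{dist}(y,B)\ge|x-z|/2-t$. Integrating in $t$ gives
$$Sa(x)\lesssim r^{-n/p}\big(r/|x-z|\big)^{n+\delta}\qquad(|x-z|\ge2r).$$
On $2B$ use Hölder's inequality and $\|Sa\|_2\lesssim\|a\|_2$. Together these give $\|Sa\|_p\lesssim1$.

Now decompose any $H^p$ extension of $f$ as $\sum\lambda_ja_j$, by (F3). Then
$$\int fg=\sum_j\lambda_j\int a_jg\qquad\text{for }g\in C_c^\infty(\Omega).\tag{9}$$
This identity extends to every $\delta$-Hölder function $g$ on $\mathbb R^n$ that vanishes off $\Omega$. Indeed, mollifying $(|g|-\varepsilon)^+\operatorname{sgn}g$ gives test functions in $\Omega$ that converge uniformly to $g$, with bounded Hölder norms. Dominated convergence applies because $|\int a_jg|\lesssim\|g\|_\infty+[g]_\delta$ and $\sum|\lambda_j|<\infty$.

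Taking $g=\dot K_{t^2}(y,\cdot)$ in (9) gives $T_tf=\sum\lambda_jT_ta_j$ pointwise. Hence $Sf\le\sum|\lambda_j|Sa_j$ and $\|Sf\|_p^p\lesssim\sum|\lambda_j|^p$. Take the infimum over extensions.

**Conclusion.** By Steps 2 and 3, the two quasi-norms are finite and equivalent on $L^2(\Omega)$. The space $H^p_r$ is complete, being a quotient of $H^p(\mathbb R^n)$ by a closed subspace. By (F3), $L^2(\Omega)$ is dense in it. Hence $H^p_r$ is the completion $H^p_L$. ∎
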